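\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\HX}{\mathcal H_X}
\newcommand{\vol}{\mathcal H^{m-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Exact regularity of nodal volumes]{The Exact Malliavin--Sobolev Regularity\\ of Gaussian Nodal Volumes}
\author{Claude}
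\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(s,p)$ for which the Malliavin--Sobolev space $\D^{s,p}$ contains the nodal volume of every non-degenerate $\C^k$ Gaussian field on a compact $m$-dimensional manifold, possibly with boundary. For $\C^2$ fields and $m\ge3$, the exact range of first-order differentiability is $p\le 2(m+1)/3$, endpoint included. This sharpens theorems of Angst and Poly and of Peccati and Stecconi, and answers a question of the latter authors in dimension three. On closed manifolds and for $p\le 2$, our range is exact for each individual field whose nodal set has non-constant isotopy type. The proofs combine the $L^2$ theory of the Radon transform, a volume bound of Yomdin and a counting argument for nearly tangent hyperplanes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}
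Let $X$ be a Gaussian field on a compact Riemannian manifold $M$ of dimension $m$. This paper is about the smoothness, in the sense of Malliavin calculus, of the \emph{nodal volume}
\[
V(X):=\vol(X^{-1}(0)).
\]
We work under the following hypothesis, where $k\in\{2,3,\dots,\infty\}$.

\begin{assumption}\label{ass}
$M$ is a compact $\C^k$ manifold of dimension $m\ge2$, possibly with boundary, with a $\C^1$ Riemannian metric $g$. The centered Gaussian field $X$ is a.s.\ of class $\C^k(M)$, and the vector $(X(x),d_xX)$ is non-degenerate for every $x\in M$.
\end{assumption}

The subject was initiated by Angst and Poly \cite{AP}. For stationary $\C^2$ fields on tori and rectangles, they proved that $V(X)\in\D^{1,p}$ when $p<(m+1)/3$. The general case $k=2$ of Assumption \ref{ass} is the setting of Peccati and Stecconi \cite{PS}, whose main theorem contains the following.

\begin{theorem}[Theorem 1.3 in \cite{PS}]\label{t:ps}
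Let $k=2$.
\begin{enumerate}[\rm (i)]
\item $V(X)\in L^2\cap\D^{1,1}$, and $V(X)\in\D^{1,2}$ if $m\ge4$.
\item If $m=3$, then $V(X)\in\D^{1,2}$ provided that $(X(x),d_xX(v),\mathrm{Hess}_xX(v,v))$ is non-degenerate for all $x$ and all $v\neq0$.
\item If $m=2$ and the isotopy type of $X^{-1}(0)$ is not a.s.\ constant, then $V(X)\notin\D^{1,2}$, subject to a non-correlation condition on $\partial M$.
\end{enumerate}
\end{theorem}

It is suggested in \cite[Remark 1.4(d)]{PS} that the extra hypothesis in (ii) should be unnecessary. This is one instance of a more general question.

\smallskip
\noindent\textsc{Problem.} \emph{For which orders $s\ge0$ and exponents $p>1$ does Assumption \ref{ass} imply that $V(X)\in\D^{s,p}$?}
\smallskip

Our main result gives the complete answer. The spaces $\D^{s,p}$ are recalled in Section \ref{s:not}.

\begin{theorem}\label{t:main}
Fix $k$ and $(M,g)$ as in Assumption \ref{ass}. For $s\ge0$ and $1<p<\infty$, consider the conditions
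\begin{equation}\label{e:adm}
s<\frac{m-1}2+\frac1p,\qquad s<\frac mp,\qquad s\le\frac{m+1}p-\frac1k .
\end{equation}
\begin{enumerate}[\rm (i)]
\item If \eqref{e:adm} holds, then $V(X)\in\D^{s,p}$ for every field $X$ satisfying Assumption \ref{ass}.
\item There is a field $X$ on $M$ satisfying Assumption \ref{ass} such that $V(X)\in\D^{s,p}$ only for the pairs $(s,p)$ satisfying \eqref{e:adm}.
\end{enumerate}
\end{theorem}

Our second result shows that the first condition in \eqref{e:adm} is needed for essentially every field. On closed manifolds, it extends Theorem \ref{t:ps}(iii) to all dimensions and exponents.

\begin{theorem}\label{t:each}
Let Assumption \ref{ass} hold with $k=2$ and $\partial M=\emptyset$. Suppose that there is no fixed hypersurface to which $X^{-1}(0)$ is a.s.\ $\C^1$-isotopic. Then $V(X)\notin\D^{\frac{m-1}2+\frac1p,\,p}$ for every $1<p<\infty$. Consequently, for $1<p\le2$,
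\[
V(X)\in\D^{s,p}\iff s<\frac{m-1}2+\frac1p .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The binding condition in \eqref{e:adm} is the first one for $p\le2$, the second for $2\le p\le k$, and the third for $p>k$.
\item Each condition reflects one way in which a zero set can be born: as a single small sphere, as two nearly parallel sheets, or as many small spheres at once (see Section \ref{ss:example}).
\item We do not treat manifolds with corners, and we prove Theorem \ref{t:each} only for closed manifolds.
\end{enumerate}
\end{remark}

\subsection{Related literature}
To our knowledge, \cite{AP} and \cite{PS} are the only earlier works on the membership of nodal volumes in Malliavin--Sobolev spaces. The first relies on closed Kac--Rice formulae obtained by integration by parts. The second uses the first variation of the volume, Morse theory and two-point Kac--Rice formulae. The case $s=0$ of our problem is the finiteness of moments. It is studied under various hypotheses in \cite{AADLM,AL,GS}, while \cite{AP} gives moments of order less than $(m+1)/2$ for stationary $\C^2$ fields. For $p=2$, the problem concerns the decay of the Wiener chaos expansion of $V(X)$, which is computed in \cite{ST}. The variance bounds given there are for one chaos at a time and are not meant to be uniform in its order.

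\subsection{First consequences}
Taking $s=1$ in Theorem \ref{t:main} gives the following.

\begin{corollary}\label{c:first}
Assumption \ref{ass} implies $V(X)\in\D^{1,p}$ exactly in the range
\[
p<m\quad\text{if }k\ge m,\qquad\qquad p\le\frac{k(m+1)}{k+1}\quad\text{if }k<m .
\]
In the setting of Theorem \ref{t:ps}, this reads $p<2$ for $m=2$, and $p\le2(m+1)/3$ for $m\ge3$.
\end{corollary}

In particular, $V(X)\in\D^{1,8/3}\subset\D^{1,2}$ when $m=3$, with no further hypothesis. The density formula of \cite[Theorem 1.5]{PS} therefore holds for all fields with full support once $m\ge3$. The exponent $2(m+1)/3$ is twice that of \cite{AP}.

Next, let $V[q]$ be the $q$-th chaos component of $V(X)$. Taking $p=2$ gives
\[
\sum_{q\ge1}q^s\,\mathrm{Var}(V[q])<\infty\qquad\text{for all }s<m/2 .
\]
Under the hypotheses of Theorem \ref{t:each}, the series diverges at $s=m/2$. This applies to every field on a closed manifold that has constant sign with positive probability, for instance to Kostlan polynomials of even degree on the sphere.

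\subsection{Main technical contributions and structure of the paper}
\begin{enumerate}[(i)]
\item \emph{Hyperplane sections.} In suitable charts, $X$ is a standard Gaussian affine function plus an independent $\C^k$ function $Y$. Given $Y$, the nodal volume is a weighted Radon transform of the graph of $Y$. Section \ref{s:det} estimates its dyadic pieces. Three ingredients are borrowed: the Plancherel argument for the Radon transform (see \cite{Nat}), Yomdin's bound for almost polynomial functions \cite{Yom}, and an integration by parts related to those of \cite{AP} and to the first variation formula of \cite{PS}.
\item \emph{The endpoint.} The equality case in \eqref{e:adm} rests on Lemma \ref{l:rich}. It says that the portions of the graph on which the estimates can be saturated at different scales are essentially disjoint.
\item \emph{Transfer to Wiener space.} Malliavin derivatives of the dyadic pieces are pieces of the same kind. This yields Theorem \ref{t:main}(i) in Section \ref{s:pos}.
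\item \emph{Obstructions.} Sections \ref{s:opt} and \ref{s:each} prove Theorem \ref{t:main}(ii) and Theorem \ref{t:each}. The latter uses the theorem of \cite{PS} on simultaneous critical zeros.
\end{enumerate}

\section{Notations}\label{s:not}
\begin{enumerate}[(i)]
\item A \emph{dyadic} number is an integer power of $2$. We write $|E|$ for Lebesgue measure, $B$ for the closed unit ball of $\R^m$, and $\lesssim$ for an inequality up to a constant independent of the scale parameters.
\item We fix a smooth radial function $\zeta$ with values in $[0,1]$, equal to $0$ on $\{|\xi|\le1\}$ and to $1$ on $\{|\xi|\ge2\}$. With $\zeta_0(\xi):=\zeta(\xi)-\zeta(\xi/2)$, we have $\zeta(\xi/\e)=\sum_{j\ge0}\zeta_0(\xi/2^j\e)$.
\item The Cameron--Martin space of $X$ is $\HX$, and $P_t=e^{tL}$ is the Ornstein--Uhlenbeck semigroup. The space $\D^{s,p}:=(I-L)^{-s/2}L^p$ has norm $\|G\|_{s,p}:=\|(I-L)^{s/2}G\|_p$. By Meyer's inequalities, for an integer $N$ this is the usual space, and $\|G\|_{N,p}\asymp\sum_{j\le N}\|D^jG\|_p$; see \cite[Chapter 5]{Bog} or \cite[Section 1.5]{Nua}. The moment inequality for fractional powers \cite[Section 6.6]{Haa} gives
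\begin{equation}\label{e:moment}
\|G\|_{s,p}\lesssim\|G\|_p^{1-s/N}\|G\|_{N,p}^{s/N},\qquad 0\le s\le N.
\end{equation}
\item Let $k<\infty$, and let $G:\C^k(M)\to\R$ be Fr\'echet smooth with derivatives of polynomial growth. Then $G(X)$ belongs to every $\D^{N,p}$. If $X_1,\dots,X_N$ are independent copies of $X$, then $\|D^NG\|^2_{\HX^{\otimes N}}$ is the conditional second moment, given $X$, of $d_X^NG[X_1,\dots,X_N]$. All moments are comparable on a fixed chaos, so
\begin{equation}\label{e:copies}
\|D^NG\|_p^p\lesssim\E\big|d_X^NG[X_1,\dots,X_N]\big|^p .
\end{equation}
\item Let $\mathcal U\subset\C^2(M)$ be the open set of those $F$ for which $0$ is a regular value of $F$ and of $F|_{\partial M}$. By Bulinskaya's lemma \cite[Proposition 6.12]{AW}, $X\in\mathcal U$ almost surely.
\item A pair $(s,p)\in\R\times[1,\infty)$ is \emph{admissible} if it satisfies \eqref{e:adm}. Here $s$ may be negative.
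\end{enumerate}

\section{Hyperplane sections of a graph}\label{s:det}

\subsection{Setting}
This section is deterministic, and $k$ is finite. Let $\Omega$ be either $\R^m$ or $\{x_m>\beta(x')\}$, where $x=(x',x_m)$ and $\beta\in\C^2_c(\R^{m-1})$. Let $Y\in\C^k(\R^m)$ satisfy $|\nabla^jY|\le1$ for $0\le j\le k$. For $\ba=(a_0,a)\in\R\times B$, put
\[
f(x)=f_\ba(x):=a_0+a\cdot x+Y(x).
\]
All norms $\|\cdot\|_p$ in this section are taken with respect to $d\ba$ on $\R\times B$.

\begin{definition}
A \emph{profile} is a function $\f\in\C_c^\infty(-1,1)$ whose moments of orders $0,\dots,m+2$ vanish. A \emph{symbol} is a function $\psi(x,\xi)$ supported in $B\times\{1\le|\xi|\le4\}$ such that $\|\partial_\xi^\alpha\psi\|_{\C^1(\R^{2m})}\le1$ for $|\alpha|\le m+2$. For $\e,\nu>0$, the associated \emph{block} is
\[
T_{\e,\nu}(\ba):=\frac\nu\e\int_\Omega\f\Big(\frac f\e\Big)\psi\Big(x,\frac{\nabla f}\nu\Big)dx .
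\]
\end{definition}

Since $|\nabla f|\le2$, blocks with $\nu\ge2$ vanish. The integrand is supported in
\[
S_{\e,\nu}(\ba):=\{x\in B:\ |f_\ba(x)|\le\e,\ \nu\le|\nabla f_\ba(x)|\le4\nu\}.
\]
Implicit constants may depend on $m,k,s,p,\beta,\f$, but never on $Y$ or $\psi$. Our goal is the following estimate.

\begin{proposition}\label{p:det}
Let $\mathcal D:=\{2^{-kj}:j\ge0\}$. For $\e\in\mathcal D$ and dyadic $\nu\in[\e,1]$, let $T_{\e,\nu}$ be blocks with a common profile and with symbols that may depend on $(\e,\nu)$. If $(s,p)$ is admissible, then
\[
\sum_{\e\in\mathcal D}\e^{-sp}\Big\|\sum_\nu T_{\e,\nu}\Big\|_p^p\lesssim1 .
\]
\end{proposition}

We shall often integrate by parts. Let $\Phi$ be the compactly supported primitive of $\f$, and let $\Psi(x,\xi):=\psi(x,\xi)\xi/|\xi|^2$. The integrand of $T_{\e,\nu}$, prefactor included, equals $\nabla[\Phi(f/\e)]\cdot\Psi(x,\nabla f/\nu)$. Hence $T_{\e,\nu}=I+J$, where
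\begin{equation}\label{e:ibp}
\begin{gathered}
I=-\int_\Omega\Phi\Big(\frac f\e\Big)b\Big(x,\frac{\nabla f}\nu\Big)dx,\qquad
b:=\mathrm{div}_x\Psi+\frac1\nu\sum_{i,j}\partial_{\xi_j}\Psi_i\,\partial_{ij}Y,\\
J=\int_{\partial\Omega}\Phi\Big(\frac f\e\Big)\Psi\Big(x,\frac{\nabla f}\nu\Big)\cdot\mathbf n\,d\vol ,
\end{gathered}
\end{equation}
and $\mathbf n$ is the outer unit normal. Note that $b$ does not depend on $\ba$, and that $|J|\lesssim1$.

\subsection{Estimates in $L^2$ and $L^1$}

\begin{lemma}\label{l:planch}
Let $n\ge1$, and let $\phi\in\C_c^\infty(\R)$ satisfy $\int|\hat\phi(\tau)|^2|\tau|^{-n}d\tau<\infty$. Let $W\in\C^1(\R^n)$ and $F:=a_0+a\cdot x+W$. Let $b(x,\xi)$ be a real Borel function, supported in $\{|x|\le1,|\xi|\le4\}$, such that $H(x):=\|b(x,\cdot)\|_{\C^{n+1}}$ is bounded. Then, for all $\e,\nu>0$,
\[
\int_{\R^{1+n}}\Big|\int_{\R^n}\phi\Big(\frac F\e\Big)b\Big(x,\frac{\nabla F}\nu\Big)dx\Big|^2da_0\,da\le C(n,\phi)\,\e^{n+1}\int H^2dx .
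\]
\end{lemma}

\begin{proof}
The Fourier transform of the inner integral in $a_0$ is $\e\hat\phi(\e\tau)G_\tau(a)$, where
\[
G_\tau(a)=\int e^{i\tau(a\cdot x+W(x))}\,b\Big(x,\frac{a+\nabla W(x)}\nu\Big)dx .
\]
Expand $|G_\tau|^2$ as a double integral and integrate by parts $n+1$ times in $a$. This gives
\[
\int|G_\tau|^2da\lesssim\iint\frac{\nu^nH(x)H(y)}{(1+\nu|\tau||x-y|)^{n+1}}\,dx\,dy\lesssim|\tau|^{-n}\int H^2 .
\]
Multiply by $\e^2|\hat\phi(\e\tau)|^2$, integrate in $\tau$, and apply Plancherel's theorem.
\end{proof}

For $n\le m$, the lemma applies to a profile and to its first two compactly supported primitives.

\begin{lemma}\label{l:12}
For $0<\e\le\nu\le1$,
\[
\|T_{\e,\nu}\|_2\lesssim\e^{m/2},\qquad\|T_{\e,\nu}\|_1\lesssim\e^{(m+1)/2}.
\]
If $\Omega=\R^m$, then also $\|T_{\e,\nu}\|_2\lesssim\e^{(m+1)/2}/\nu$.
\end{lemma}

\begin{proof}
In \eqref{e:ibp}, we have $\|b(x,\cdot)\|_{\C^{m+1}}\lesssim1/\nu$. So Lemma \ref{l:planch} gives
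\begin{equation}\label{e:I2}
\|I\|_2\lesssim\e^{(m+1)/2}/\nu,
\end{equation}
which proves the last claim. If $\nu\le\sqrt\e$, then Lemma \ref{l:planch} gives $\|T_{\e,\nu}\|_2\lesssim\nu\e^{(m-1)/2}$, and Fubini's theorem gives $\|T_{\e,\nu}\|_1\lesssim\nu^{m+1}$. These bounds suffice, so we assume from now on that $\nu>\sqrt\e$.

\emph{The interior term.} The $L^2$ bound follows from \eqref{e:I2}. Fix a $\nu$-net of $B$ with $O(\nu^{-m})$ points. If $S_{\e,\nu}(\ba)\ne\emptyset$, then Taylor's formula gives $|f_\ba(z)|\lesssim\nu^2$ and $|\nabla f_\ba(z)|\lesssim\nu$ at some point $z$ of the net. For a given $z$, this confines $\ba$ to a set of measure $O(\nu^{m+2})$. Thus $I$ vanishes outside a set of measure $O(\nu^2)$, and by Cauchy--Schwarz
\begin{equation}\label{e:I1}
\|I\|_1\lesssim\nu\|I\|_2\lesssim\e^{(m+1)/2}.
\end{equation}
The proofs of \eqref{e:I2} and \eqref{e:I1} work in every dimension. They only need the $x$-derivatives of the symbol to be $O(1/\nu)$, and the $\C^2$ norm of $Y$ to be $O(1)$.

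\emph{The boundary term.} Fix $a_m$, and write $y=(x',\beta(x'))$. The function $\tilde f(x'):=f(y)$ has the form $a_0+a'\cdot x'+\tilde Y(x')$, with $\tilde Y$ bounded in $\C^2$. The function $q(x'):=a_m+\partial_mY(y)$ is bounded in $\C^1$ and does not depend on $(a_0,a')$. Since $\nabla f(y)=(\nabla\tilde f-q\nabla\beta,\,q)$,
\[
J=\int_{\R^{m-1}}\Phi\Big(\frac{\tilde f}\e\Big)c(x',\nabla\tilde f)\,dx',\qquad
c(x',\xi'):=\Psi\Big(y,\frac{(\xi'-q\nabla\beta,\,q)}\nu\Big)\cdot(\nabla\beta,-1).
\]
The function $c$ is supported in $\{|x'|\le1,\ |\xi'|\lesssim\nu\}$. It satisfies $|\partial_{\xi'}^\alpha c|\lesssim\nu^{-|\alpha|}$ and $|\nabla_{x'}\partial_{\xi'}^\alpha c|\lesssim\nu^{-1-|\alpha|}$ for $|\alpha|\le m+2$. Lemma \ref{l:planch} with $n=m-1$ now shows that $J$ is $O(\e^{m/2})$ in $L^2(da_0\,da')$.

For the $L^1$ bound, split $c$ according to
\[
1=\big(1-\zeta(\xi'/\sqrt\e)\big)+\sum_\mu\zeta_0(\xi'/\mu),\qquad\mu=2^j\sqrt\e,\ j\ge0 .
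\]
By Fubini's theorem, the first piece contributes $O(\e\cdot\e^{(m-1)/2})$. The piece indexed by $\mu$ vanishes unless $\mu\lesssim\nu$. It equals $\e/\mu$ times a block on $\R^{m-1}$ with parameters $(\e,\mu)$, built from $\Phi$ and $c(x',\mu\xi')\zeta_0(\xi')$. The latter function has bounded $\xi'$-derivatives, and its $x'$-derivatives are $O(1/\nu)=O(1/\mu)$. By \eqref{e:I1} in dimension $m-1$, this piece contributes $O(\e^{1+m/2}/\mu)$. The sum over $\mu$ is $O(\e^{(m+1)/2})$. It remains to integrate over $|a_m|\le1$.
\end{proof}

\subsection{Large values of a block}
The next lemma is a form of Yomdin's theorem \cite{Yom}. We include a proof.

\begin{lemma}\label{l:yom}
There is $A_0=A_0(m,k)>1$ with the following property. Let $1\le j\le k$, $0<\rho\le1$ and $\Gamma:=\{y\in B:|\nabla^jf(y)|\ge A_0\rho^{k-j}\}$. Then, for every $u\in\R$,
\[
\vol\big(\{x:\ f(x)=u,\ \nabla f(x)\ne0,\ \mathrm{dist}(x,\Gamma)\le\rho\}\big)\lesssim1/\rho .
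\]
\end{lemma}

\begin{proof}
If $j=k$, then $\Gamma=\emptyset$, so let $j<k$. The $\rho$-neighborhood of $\Gamma$ is covered by $O(\rho^{-m})$ balls of radius $2\rho$ centered in $\Gamma$. It suffices to prove the bound $O(\rho^{m-1})$ in each of them.

Let $y$ be such a center, and put $F(z):=\kappa(f(y+\rho z)-u)$. Choose $\kappa>0$ so that the Taylor polynomial $P$ of $F$ at $0$, of degree $k-1$, satisfies $\max_i|\nabla^iP(0)|=1$. Then $\kappa\rho^k\le1/A_0$. Hence $F-P$ is $O(1/A_0)$ in $\C^{k-1}(3B)$.

Fix a polynomial $P_0$ normalized in this way, and a point $z\in2B$. There are $i\le k-1$ and a basis $v_1,\dots,v_m$ of $\R^m$ such that $\partial_{v_l}^iP_0(z)\ne0$ for all $l$. These inequalities persist on a ball around $z$, for all $F$ close to $P_0$ in $\C^{k-1}(3B)$. By Rolle's theorem, a line parallel to some $v_l$ contains at most $i$ zeros of $F$ in that ball. The area formula, applied to the $m$ projections along the $v_l$, then bounds the measure of the regular zeros of $F$ in that ball. By compactness, first in $z$ and then in $P_0$, the regular zeros of $F$ in $2B$ have measure $O(1)$ once $A_0$ is large enough.
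\end{proof}

\begin{lemma}\label{l:large}
There is a constant $C_0$ such that, for $\e,\nu,\rho\in(0,1]$, the set
\[
\Lambda_{\e,\nu}(\rho):=\{\ba\in\R\times B:\ |T_{\e,\nu}(\ba)|>C_0/\rho\}
\]
has the following properties.
\begin{enumerate}[\rm (i)]
\item It is empty unless $\e/\rho\le\nu\le\rho^{k-1}$.
\item If $E\subset B$ is a Borel set with $|S_{\e,\nu}(\ba)\smallsetminus E|\le\e/(\nu\rho)$ for all $\ba$, then $|\Lambda_{\e,\nu}(\rho)|\lesssim\e^m\rho^k|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the coarea formula, for every Borel set $G$,
\begin{equation}\label{e:coarea}
\frac\nu\e\,|S_{\e,\nu}(\ba)\cap G|\le2\sup_u\vol\big(\{f=u\}\cap S_{\e,\nu}(\ba)\cap G\big).
\end{equation}

(i) If $\nu<\e/\rho$, then $|T_{\e,\nu}|\lesssim\nu/\e<1/\rho$. If $\nu>\rho^{k-1}$, apply Lemma \ref{l:yom} with $j=1$ and radius $\rho A_0^{-1/(k-1)}$. Together with \eqref{e:coarea}, it gives $|T_{\e,\nu}|\lesssim1/\rho$.

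(ii) We may assume that $\nu\le\rho^{k-1}$. Let $\Gamma:=\{y\in B:|\nabla^2Y(y)|\ge A_0\rho^{k-2}\}$, a set independent of $\ba$. Choose a smooth $\theta:\R^m\to[0,1]$ that vanishes on $\Gamma$, equals $1$ at distance at least $\rho$ from $\Gamma$, and satisfies $|\nabla\theta|\lesssim1/\rho$. Write $\psi=(1-\theta)\psi+\theta\psi$. By \eqref{e:coarea} and Lemma \ref{l:yom} with $j=2$, the first term contributes $O(1/\rho)$ to $T_{\e,\nu}$.

If $\nu^2\le\e\rho^{k-2}$, we leave the second term as it is. Otherwise we apply \eqref{e:ibp} to it. The boundary term is then $O(1)$, and $\|b(x,\cdot)\|_{\C^{m+1}}\lesssim\rho^{-1}+\rho^{k-2}/\nu\lesssim\rho^{k-2}/\nu$. In both cases,
\[
T_{\e,\nu}=O(1/\rho)+\int_\Omega\phi\Big(\frac f\e\Big)b\Big(x,\frac{\nabla f}\nu\Big)dx,\qquad
\|b(x,\cdot)\|_{\C^{m+1}}\lesssim H:=\min\Big\{\frac\nu\e,\frac{\rho^{k-2}}\nu\Big\},
\]
where $\phi\in\{\f,\Phi\}$ and the integrand is supported in $S_{\e,\nu}(\ba)$.

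The integral over $\Omega\smallsetminus E$ is $O(H\e/(\nu\rho))=O(1/\rho)$. By Lemma \ref{l:planch}, the integral over $\Omega\cap E$ has squared $L^2$ norm at most a constant times $\e^{m+1}H^2|E|\le\e^m\rho^{k-2}|E|$. For $C_0$ large enough, Chebyshev's inequality gives the claim.
\end{proof}

\subsection{Different scales are almost disjoint}

\begin{lemma}\label{l:rich}
Let $\mu\ge1$ and $\lambda\ge1/\mu$. For dyadic $r\le1$, write $S_r(\ba):=S_{r^k,\lambda r^{k-1}}(\ba)$. There are Borel sets $E_r\subset B$ such that
\[
|S_r(\ba)\smallsetminus E_r|\le\mu^{-k}\quad\text{for all }r,\ba,\qquad\text{and}\qquad\sum_r|E_r|\lesssim1+\log\mu .
\]
\end{lemma}

\begin{proof}
Let $n:=\lceil\mu^k|B|\rceil$. To build $E_r$, start from the empty set. As long as some $S_r(\ba)$ has measure greater than $\mu^{-k}$ outside the current set, add it. The procedure stops after at most $n$ steps. The resulting set $E_r$ has the first property, and it is either empty or of measure greater than $|B|/n$.

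Let $r'\le r/8$, and put $\e=r^k$, $\nu=\lambda r^{k-1}$. At a point of $S_r(\ba)\cap S_{r'}(\ba')$, we have $|\nabla f_\ba|\ge\nu$ and $|\nabla f_{\ba'}|\le\nu/2$. So, if this intersection is not empty, the \emph{affine} function $f_\ba-f_{\ba'}$ has gradient of norm at least $\nu/2$. It is also bounded by $2\e$ on the intersection, which therefore lies in a slab of width $O(\e/\nu)=O(\mu r)$. It follows that
\[
|E_r\cap E_{r'}|\lesssim n^2\mu r .
\]

Let $c>0$ be a small constant. The values $r>c/(n^4\mu)$ number $O(1+\log\mu)$, and each contributes at most $|B|$ to the sum. Split the other values into three classes according to $\log_2r$ modulo $3$. For any family of at most $2n$ sets in one class, Bonferroni's inequality gives
\[
\sum|E_r|\le|B|+\sum_{r'<r}|E_r\cap E_{r'}|\le|B|+O(c)\le2|B| .
\]
On the other hand, $2n$ non-empty sets would have total measure greater than $2|B|$. So each class contains fewer than $2n$ non-empty sets, and contributes at most $2|B|$.
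\end{proof}

\subsection{Proof of Proposition \ref{p:det}}
For each $\e$, there are $O(\log(2/\e))$ values of $\nu$. If $p\le2$, Lemma \ref{l:12} and H\"older's inequality give $\|T_{\e,\nu}\|_p\lesssim\e^{(m-1)/2+1/p}$. The first condition in \eqref{e:adm} then yields the claim.

Let $p>2$. Pointwise,
\begin{equation}\label{e:layers}
|T_{\e,\nu}|\le\min\{|T_{\e,\nu}|,C_0\}+\sum_{\rho\le1\text{ dyadic}}\frac{2C_0}\rho\one_{\Lambda_{\e,\nu}(\rho)} .
\end{equation}
By Lemma \ref{l:12}, the first term is $O(\e^{m/p})$ in $L^p$. This is enough, since $s<m/p$. By Lemma \ref{l:large}(i), only the values $\rho\ge\e^{1/k}$ occur in the sum. If $p\le k$, then Lemma \ref{l:large}(ii) with $E=B$ shows that each of these $O(\log(2/\e))$ terms is also $O(\e^{m/p})$ in $L^p$, and we are done.

Finally, let $p>k$. Write $\e=r^k$, $\rho=\mu r$ and $\nu=\lambda r^{k-1}$, with $r,\mu,\lambda$ dyadic. By Lemma \ref{l:large}(i), we may assume that $\mu\ge1$ and $\mu^{-1}\le\lambda\le\mu^{k-1}$. Then $\e/(\nu\rho)=1/(\lambda\mu)\ge\mu^{-k}$, so the sets of Lemma \ref{l:rich} may be used in Lemma \ref{l:large}(ii). The third condition in \eqref{e:adm} gives $\e^{-sp}\le\e^{-m}r^{p-k}$. Hence, for fixed $\mu$ and $\lambda$,
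\[
\sum_r\e^{-sp}\rho^{-p}|\Lambda_{\e,\nu}(\rho)|\lesssim\sum_rr^{p-k}\rho^{k-p}|E_r|\lesssim\mu^{k-p}(1+\log\mu).
\]
There are $O(1+\log\mu)$ values of $\lambda$ for each $\mu$. By Minkowski's inequality in $\ell^p(L^p)$, the sums in \eqref{e:layers} contribute at most a constant times $\sum_\mu\mu^{k/p-1}(1+\log\mu)^2$, which is finite. \qed

\section{Malliavin--Sobolev regularity: proof of Theorem \ref{t:main}(i)}\label{s:pos}

The case $k=\infty$ follows from the case of any finite $k\ge\max\{p,2\}$. So we assume $k<\infty$.

\subsection{Adapted charts}
Fix $x_0\in M$. If $x_0\in\partial M$, we use a half-space chart and a bounded linear extension operator to regard the elements of $\C^k(M)$ as functions on a full neighborhood of $x_0$.

By Assumption \ref{ass}, the map $h\mapsto(h(x_0),d_{x_0}h)$ is surjective on $\HX$. So there are orthonormal $h_0,\dots,h_m\in\HX$ such that $h_0(x_0)\ne0$, while $h_1,\dots,h_m$ vanish at $x_0$ and have independent differentials there. If $x_0\in\partial M$, we rotate $h_1,\dots,h_m$ so that $d_{x_0}(h_m/h_0)$ is an inward conormal. Then $x=(h_1/h_0,\dots,h_m/h_0)$ is a $\C^k$ chart on a neighborhood $O$ of $x_0$. After shrinking $O$, its image lies in $B$, and $M$ is represented by $\overline\Omega$, with $\Omega$ as in Section \ref{s:det}.

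Take a finite $\C^1$ partition of unity subordinate to such charts, and let $\chi$ be one of its members. It suffices to study
\[
V^\chi(F):=\int_{F^{-1}(0)}\chi\,d\vol_g .
\]
We extend $\chi$ and $g$ across the boundary if necessary. Fix $\vartheta\in\C_c^\infty(x(O))$ equal to $1$ near the support of $\chi$, and put $\hat F:=\vartheta\cdot(F/h_0)\circ x^{-1}$. The map $F\mapsto\hat F$ is linear and bounded from $\C^k(M)$ to $\C^k(\R^m)$.

Write $X=\sum_{i=0}^ma_ih_i+X^\perp$, where $\ba=(a_0,a)$ is a standard Gaussian vector independent of $X^\perp$. Near the support of $\chi$,
\[
\hat X=a_0+a\cdot x+Y,\qquad Y:=\widehat{X^\perp}.
\]
For $F\in\mathcal U$ and $f=\hat F$, we have
\[
V^\chi(F)=\int_{\Omega\cap\{f=0\}}w\Big(x,\frac{\nabla f}{|\nabla f|}\Big)d\vol,\qquad
w(x,\xi):=\chi(x)\sqrt{\det g(x)}\,\sqrt{\xi^Tg(x)^{-1}\xi},
\]
where $\vol$ is now the Euclidean measure.

\subsection{Dyadic decomposition}
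Choose $\eta\in\C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,m+2$. Put $\eta_\e:=\e^{-1}\eta(\cdot/\e)$ and
\begin{equation}\label{e:Veps}
V_\e(F):=\int_\Omega\eta_\e(f)\,w(x,\nabla f)\,\zeta(\nabla f/\e)\,dx,\qquad f=\hat F .
\end{equation}
This functional is Fr\'echet smooth, with derivatives of at most linear growth. For $F\in\mathcal U$, the coarea formula and the implicit function theorem show that $V_\e(F)\to V^\chi(F)$ as $\e\to0$. With $\e':=2^{-k}\e$, we thus have almost surely
\begin{equation}\label{e:series}
V^\chi(X)=V_1(X)+\sum_{\e\in\mathcal D}W_\e(X),\qquad W_\e:=V_{\e'}-V_\e .
\end{equation}

\begin{lemma}\label{l:W}
If $(s,p)$ is admissible, $p>1$ and $t\ge0$, then $\sum_{\e\in\mathcal D}\big(\e^{t-s}\|W_\e(X)\|_{t,p}\big)^p<\infty$.
\end{lemma}

\begin{proof}
Put $\f(u):=2^k\eta(2^ku)-\eta(u)$, which is a profile, and $\psi:=w\zeta_0$. Since $w$ is homogeneous of degree one in $\xi$, we have $W_\e=U_\e+R_\e$, where
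\begin{align*}
U_\e&=\sum_{\nu\ge\e\text{ dyadic}}\frac\nu\e\int_\Omega\f\Big(\frac f\e\Big)\psi\Big(x,\frac{\nabla f}\nu\Big)dx,\\
R_\e&=\int_\Omega2^k\eta\Big(\frac{2^kf}\e\Big)w\Big(x,\frac{\nabla f}\e\Big)\Big[\zeta\Big(\frac{2^k\nabla f}\e\Big)-\zeta\Big(\frac{\nabla f}\e\Big)\Big]dx .
\end{align*}
Fix $N\ge0$ and $F_1,\dots,F_N$ of norm at most $1$ in $\C^k(M)$. We claim that, uniformly in these directions,
\begin{equation}\label{e:dirs}
\sum_{\e\in\mathcal D}\e^{-sp}\,\E\big|\e^Nd_X^NW_\e[F_1,\dots,F_N]\big|^p\lesssim1 .
\end{equation}

The quantity $\e^Nd^N_XR_\e[F_1,\dots,F_N]$ is the integral over $B$ of a bounded function that vanishes unless $|f|\le\e$ and $|\nabla f|\le2\e$. At each point, this event has probability $O(\e^{m+1})$. So the $p$-th moment is $O(\e^{m+1})$, which suffices because $sp<m$.

By the chain rule, $\e^Nd^N_XU_\e[F_1,\dots,F_N]$ is a sum over subsets $\mathcal I\subset\{1,\dots,N\}$ of expressions of the same form as $U_\e$. In the term indexed by $\mathcal I$, the profile is $\f^{(|\mathcal I|)}$, and $\psi$ is replaced by
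\[
\Big(\frac\e\nu\Big)^{N-|\mathcal I|}\ \prod_{i\in\mathcal I}\hat F_i(x)\ \cdot\ d_\xi^{N-|\mathcal I|}\psi(x,\xi)\big[\nabla\hat F_i(x):i\notin\mathcal I\big].
\]
As $k\ge2$ and $\e\le\nu$, this is a bounded multiple of a symbol.

Now condition on $Y$. Let $K$ range over the numbers $2^{kj}$, $j\ge0$, and let $K_0$ be the smallest of them with $\|Y\|_{\C^k}\le K_0$. A block is unchanged when $f$, $\e$ and $\nu$ are all divided by $K$. So, for $K\ge K_0$, Proposition \ref{p:det} gives
\[
\sum_{\e\in\mathcal D}\e^{-sp}\int_{\{|a|\le K\}}\big|\e^Nd^NU_\e[F_1,\dots,F_N]\big|^pd\ba\lesssim K^{m+1+|s|p}.
\]
The density of $\ba$ is at most $\one_{\{|a|\le K_0\}}+\sum_{K>K_0}e^{-cK^2}\one_{\{|a|\le K\}}$, with $c=2^{-2k-1}$. The conditional expectation is therefore $O(K_0^{m+1+|s|p})$. By Fernique's theorem, $K_0$ has all moments, and \eqref{e:dirs} follows.

By multilinearity and Fernique's theorem again, \eqref{e:dirs} remains true when the $F_i$ are independent copies of $X$. Then \eqref{e:copies} and Meyer's inequalities prove the lemma for integer $t$. The general case follows from \eqref{e:moment} and H\"older's inequality.
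\end{proof}

\subsection{Summation}
Let $(s,p)$ be admissible, with $s\ge0$ and $p>1$. Since $V_1(X)$ belongs to every $\D^{N,p}$, it is enough to show that the series in \eqref{e:series} converges in $\D^{s,p}$.

If $(s',p)$ is admissible for some $s'>s$, then Lemma \ref{l:W} gives $\|W_\e\|_{s,p}\lesssim\e^{s'-s}$, and the series converges absolutely.

Otherwise $s=(m+1)/p-1/k$, and $s<m/p$ forces $p>k$. Choose $k<q_0<p<q_1$. The pairs $((m+1)/q_i-1/k,\,q_i)$ are admissible. Put $G_\e:=|(I-L)^{s/2}W_\e|$. By Lemma \ref{l:W} with $t=s$, the random variable
\[
\Xi:=\sum_{i=0,1}\ \sum_{\e\in\mathcal D}\e^{(m+1)(q_i/p-1)}G_\e^{q_i}
\]
is integrable. By its definition,
\[
G_\e\le\Xi^{1/p}\,(\e^{m+1}\Xi)^{1/q_i-1/p},\qquad i=0,1 .
\]
Use $i=0$ when $\e^{m+1}\Xi\le1$, and $i=1$ otherwise. Summing two geometric series gives $\sum_\e G_\e\lesssim\Xi^{1/p}\in L^p$. By dominated convergence, the series converges in $\D^{s,p}$. \qed

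\section{Optimality: proof of Theorem \ref{t:main}(ii)}\label{s:opt}

\subsection{Finite differences}
Let $e\in\HX$ be a unit vector. Write $X=X'+\gamma e$, with $\gamma$ standard Gaussian and independent of $X'$. For an integer $N\ge1$, set
\[
\Delta_\e G(F):=\sum_{j=0}^N(-1)^j\binom NjG(F+j\e e).
\]

\begin{lemma}\label{l:diff}
Let $R>0$, $1<p<\infty$ and $0<\e\le1$. Then
\begin{equation}\label{e:diff}
\|\one_{\{|\gamma|\le R\}}\Delta_\e G\|_p\lesssim\min\{\|G\|_p,\ \e^N\|\partial_e^NG\|_p\}.
\end{equation}
If $G\in\D^{s,p}$ with $0\le s<N$, then the left-hand side is $o(\e^s)$ as $\e\to0$.
\end{lemma}

\begin{proof}
For $|t|\le N$, the Cameron--Martin density of the shift by $te$ is bounded on $\{|\gamma|\le R+N\}$. This gives the first bound in \eqref{e:diff}. The second follows by writing $\Delta_\e G$ as $(-\e)^N$ times an average of translates of $\partial_e^NG$.

Let $s>0$ and $G_0:=(I-L)^{s/2}G$, so that
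\[
G=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-t}P_tG_0\,dt .
\]
Mehler's formula gives $\|\partial_e^NP_tG_0\|_p\lesssim t^{-N/2}\|G_0\|_p$. So the left-hand side of \eqref{e:diff} is at most a constant times
\[
\|G_0\|_p\int_0^\infty t^{s/2-1}\min\{1,\e^Nt^{-N/2}\}\,dt\lesssim\e^s\|G\|_{s,p}.
\]
This bound also holds for $s=0$. It improves to $o(\e^s)$ because polynomials are dense in $\D^{s,p}$, and for them the left-hand side is $O(\e^N)$.
\end{proof}

\subsection{A field that attains all three obstructions}\label{ss:example}
Choose a chart in the interior of $M$ containing $Q=[-1,1]^m$. Let $e_0,\dots,e_m\in\C^k(M)$ agree with $1,x_1,\dots,x_m$ on an open neighborhood $O$ of $Q$. By compactness, there are linearly independent $g_1,\dots,g_l\in\C^k(M)$ that vanish on $Q$ and whose first jets span $\R\times T_x^*M$ at every $x\notin O$.

Let $Q_1,Q_2,\dots\subset Q$ be disjoint closed cubes with sides parallel to the axes. We define smooth functions $u_n\ge0$, supported in the interior of $Q_n$, as follows.
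\begin{itemize}
\item Write $x=(x_1,x'')$, and let $u_1(x)=v(x_1)\theta(x'')$. Here $v$ and $\theta$ take values in $[0,1]$, $\max v=1$, and $\theta=1$ on a non-empty open set.
\item If $k=\infty$, we use only $u_1$. Otherwise, fix $v_0\in\C_c^\infty((0,1)^m)$ with values in $[0,1]$ and equal to $1$ on a non-empty open set. For $n\ge2$, tile $Q_n$ by cubes of side $r_n$. On each tile, let $u_n$ be a translate of $\e_nv_0(\cdot/r_n)$, where $\e_n:=2^{-n}r_n^k$. We take $r_n$ so small that $\e_n^{1/n}\le2^{-n}|Q_n|$. Note that $\|u_n\|_{\C^k}\lesssim2^{-n}$.
\end{itemize}
With independent standard Gaussian coefficients, let
\[
X:=\sum_{i=0}^ma_ie_i+\sum_{i=1}^lb_ig_i-\sum_n\gamma_nu_n .
\]
This field satisfies Assumption \ref{ass}. No non-trivial $\ell^2$ combination of the $e_i,g_i,u_n$ vanishes, so these functions are orthonormal in $\HX$. On $Q_n$, we have $X=\ell-\gamma_nu_n$, where $\ell(x):=a_0+a\cdot x$.

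Suppose that $V(X)\in\D^{s,p}$. Take $e=e_0$ and $N>s$, and consider the event
\[
\mathcal A_{n,\e}:=\big\{|a_0|\le2,\ \ \tfrac12\le\gamma_n\le1,\ \ \ell>0\text{ and }X>-\e\text{ on }Q_n\big\}.
\]
On this event, $X+j\e e_0$ is positive on $Q_n$ for $j\ge1$, and $X+u_n+j\e e_0$ is positive on $Q_n$ for $j\ge0$. Outside $Q_n$, these two functions agree. Therefore
\[
\Delta_\e V(X)-\Delta_\e V(X+u_n)=\vol(X^{-1}(0)\cap Q_n)=:Z_n\qquad\text{a.s.\ on }\mathcal A_{n,\e}.
\]
The shift by $u_n$ changes only $\gamma_n$, and its density is bounded on the relevant range, uniformly in $n$. So Lemma \ref{l:diff} gives
\begin{equation}\label{e:test}
\sup_n\|\one_{\mathcal A_{n,\e}}Z_n\|_p=o(\e^s).
\end{equation}

We test \eqref{e:test} on three subevents, using the following observation. If $X$ is positive on the boundary of a cube, then its nodal volume in that cube is at least a constant times the measure of the projection of $\{X<0\}$ along the $x_1$-axis. Below, $c>0$ is a small constant and $\e$ is small.

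\emph{One small sphere.} Require that $\gamma_1\in[\frac12,1]$, $|a|\le c$ and $\min_{Q_1}X\in(-\e,-\e/2)$. Given $(\gamma_1,a)$, the last condition confines $a_0$ to an interval of length $\e/2$, within $O(c+\e)$ of $\gamma_1$. So this event is contained in $\mathcal A_{1,\e}$ and has probability $\gtrsim\e$. The minimum is attained at an interior point $z$, and the Hessian of $X$ is bounded on $Q_1$. Hence $X<0$ on a ball of radius $\gtrsim\sqrt\e$, and $Z_1\gtrsim\e^{(m-1)/2}$. By \eqref{e:test}, $s<(m-1)/2+1/p$.

\emph{Two sheets.} Require in addition that $|(a_2,\dots,a_m)|\le c\e$. The probability is now $\gtrsim\e^m$. Whenever $\theta(x'')=1$, we have $X(z_1,x'')\le X(z)+O(c\e)<0$. Thus $Z_1\gtrsim1$, and \eqref{e:test} gives $s<m/p$.

\emph{Many small spheres.} Let $k<\infty$, $n\ge2$ and $\e=\e_n$. Require that $\gamma_n\in[\frac12,1]$, $a_0\in[\e/8,\e/4]$ and $|a|\le c\e$. Then $0<\ell<\e/2$ on $Q$. This event is contained in $\mathcal A_{n,\e}$ and has probability $\gtrsim\e^{m+1}$. The field $X$ is positive on the boundary of each tile and negative where $u_n=\e$. So
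\[
Z_n\gtrsim|Q_n|/r_n\ge\e_n^{1/n-1/k}.
\]
Letting $n\to\infty$ in \eqref{e:test} gives $s\le(m+1)/p-1/k$.

When $k=\infty$, the third condition in \eqref{e:adm} follows from the second. In all cases, \eqref{e:adm} holds. \qed

\section{Fields with non-constant topology: proof of Theorem \ref{t:each}}\label{s:each}

A \emph{critical zero} of $F$ is a point where $F$ and $dF$ both vanish. We use two results of \cite{PS}, stated here for $\partial M=\emptyset$ under Assumption \ref{ass}. Neither involves the metric.
\begin{enumerate}[(P1)]
\item \cite[Lemma 4.13]{PS} The $\C^1$-isotopy type of $F^{-1}(0)$ is constant along continuous paths in $\mathcal U$.
\item \cite[Theorem 5.12]{PS} Fix $e\in\HX$. Almost surely, the following holds for every $t\in\R$. The forms $e(x)\,\mathrm{Hess}_x(X+te)$, where $x$ ranges over the critical zeros of $X+te$, are non-degenerate and have a common index.
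\end{enumerate}
The second assertion of the theorem follows from the first and from Theorem \ref{t:main}(i). To prove the first, suppose that $V(X)\in\D^{s,p}$ with $s=(m-1)/2+1/p$. We take $N=m+1$ in the definition of $\Delta_\e$.

\subsection{Zooming in on a change of topology}
The space $\HX$ is dense in the support of $X$. So, by (P1) and our hypothesis, there are $F_0,F_1\in\HX\cap\mathcal U$ with non-isotopic zero sets. Let $e$ be the normalization of $F_1-F_0$, and write $X=X'+\gamma e$. When $X$ is close to $F_0$, (P1) forces the line $X'+\R e$ to leave $\mathcal U$.

Hence there are $R>0$ and an event $\mathcal A\in\sigma(X')$ of positive probability on which $X'+te\notin\mathcal U$ for some $|t|\le R$. Let $t_0$ be the least such $t$, and put $F:=X'+t_0e$. By (P2), a.s.\ on $\mathcal A$ the function $F$ has finitely many critical zeros $x_1,\dots,x_n$, with $n\ge1$. Moreover, the quadratic forms
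\[
q_i(z):=\frac{\mathrm{Hess}_{x_i}F(z,z)}{2e(x_i)}
\]
are non-degenerate and have the same signature $\kappa$. We identify each $T_{x_i}M$ isometrically with $\R^m$.

For a functional $G$, put $\mathcal T_\e G(y):=\e^{-(m-1)/2}\Delta_\e G(F+\e ye)$. The change of variables $\gamma=t_0+\e y$ gives, for every $r\ge1$,
\begin{equation}\label{e:zoom}
\E\Big[\one_{\mathcal A}\int_{|y|\le1/\e}|\mathcal T_\e G|^r\,dy\Big]\lesssim\e^{-1-r(m-1)/2}\,\|\one_{\{|\gamma|\le R+1\}}\Delta_\e G\|_r^r .
\end{equation}
For $G=V$ and $r=p$, the right-hand side tends to $0$ by Lemma \ref{l:diff}. So, along a subsequence of $\e=4^{-j}$,
\begin{equation}\label{e:tozero}
\mathcal T_\e V\to0\qquad\text{a.e.\ on }\mathcal A\times\R .
\end{equation}

\subsection{The contribution of large gradients}
Fix a dyadic $A\ge1$, and let $\e$ be so small that $\nu_0:=A\sqrt\e\le1$. In the notation of Section \ref{s:pos}, write $V=V^>+V^<$, where
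\[
V^>:=\sum_\chi\int_{\{f=0\}}w\Big(x,\frac{\nabla f}{|\nabla f|}\Big)\zeta\Big(\frac{\nabla f}{\nu_0}\Big)d\vol .
\]
As in \eqref{e:series}, each summand equals a.s.\ $V_{\nu_0}+\sum_{\delta\in\nu_0\mathcal D}U'_\delta$, where
\[
U'_\delta:=\int(\eta_{2^{-k}\delta}-\eta_\delta)(f)\,w(x,\nabla f)\,\zeta(\nabla f/\nu_0)\,dx .
\]
This is a sum of blocks with parameters $(\delta,\nu)$, over dyadic $\nu\ge\nu_0$. Apply the last claim of Lemma \ref{l:12}, then differentiate, rescale and condition as in the proof of Lemma \ref{l:W}. We obtain
\[
\|U'_\delta\|_2+\delta^N\|\partial_e^NU'_\delta\|_2\lesssim\delta^{(m+1)/2}/\nu_0 .
\]
Also, $\|\partial_e^NV_{\nu_0}\|_2\lesssim\nu_0^{-N-1}$, directly from \eqref{e:Veps}. By \eqref{e:diff},
\[
\|\one_{\{|\gamma|\le R+1\}}\Delta_\e V^>\|_2\lesssim\frac{\e^N}{\nu_0^{N+1}}+\sum_\delta\min\Big\{1,\frac{\e^N}{\delta^N}\Big\}\frac{\delta^{(m+1)/2}}{\nu_0}\lesssim\frac{\e^{m/2}}A ,
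\]
with constants independent of $A$ and $\e$. Then \eqref{e:zoom} with $r=2$ gives
\begin{equation}\label{e:far}
\E\Big[\one_{\mathcal A}\int_{|y|\le1/\e}|\mathcal T_\e V^>|^2dy\Big]\lesssim A^{-2}.
\end{equation}

\subsection{The contribution of small gradients}
Fix $A$, $F$ and $y\ne0$. The quantity $V^<(F+\e ye)$ only involves points where $|F|=O(\e)$ and $|dF|=O(\sqrt\e)$. These points lie within $O(\sqrt\e)$ of some $x_i$.

Dilate local coordinates at $x_i$ by $\e^{-1/2}$. The function $(F+\e ye)/(\e\,e(x_i))$ then converges locally in $\C^2$ to $q_i+y$, which has $0$ as a regular value. The weight $\sum_\chi\chi\,(1-\zeta(\nabla f/\nu_0))$ converges to $\Theta_i(z/A)$, where
\[
\Theta_i(z):=\sum_\chi\chi(x_i)\big(1-\zeta(L_{i,\chi}z)\big)
\]
and the $L_{i,\chi}$ are invertible linear maps independent of $A$ and $y$. In particular, $\Theta_i\in\C_c^\infty(\R^m)$ and $\Theta_i(0)=1$. Consequently,
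\[
\e^{-(m-1)/2}V^<(F+\e ye)\longrightarrow v_A(y):=\sum_i\int_{\{q_i=-y\}}\Theta_i(z/A)\,d\vol(z).
\]
Combining this with \eqref{e:tozero}, \eqref{e:far} and Fatou's lemma, we get
\begin{equation}\label{e:model}
\E\Big[\one_{\mathcal A}\int_\R\Big|\sum_{j=0}^N(-1)^j\binom Njv_A(y+j)\Big|^2dy\Big]\lesssim A^{-2}.
\end{equation}

\subsection{No cancellation}
By the coarea formula, the Fourier transform of $v_A$ is
\[
\hat v_A(\tau)=\sum_i\int e^{i\tau q_i(z)}|\nabla q_i(z)|\,\Theta_i(z/A)\,dz .
\]
Fix $\tau>0$. As $A\to\infty$, the $i$-th integral converges to a limit $I_i(\tau)$. The limit is unchanged if $\Theta_i$ is replaced by any Schwartz function equal to $1$ at the origin. Indeed, outside a fixed neighborhood of the origin, each integration by parts along $\nabla q_i/|\nabla q_i|^2$ gains a factor $|z|^{-2}$, uniformly in $A$.

We may therefore compute $I_i(\tau)$ with the cutoff $e^{-|\nabla q_i|^2}$. Diagonalize $q_i=\frac12\sum_j\lambda_jz_j^2$. For $u>0$, set
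\[
\mathcal J(u):=\int e^{i\tau q_i-u|\nabla q_i|^2}dz=\prod_{j=1}^m\Big(\frac\pi{u\lambda_j^2-i\tau\lambda_j/2}\Big)^{1/2}.
\]
This function extends smoothly to $u=0$. We have $\mathcal J(0)=|\mathcal J(0)|e^{i\pi\kappa/4}$, and $|\mathcal J(u)|<|\mathcal J(0)|$ for $u>0$. Using the identity $|\xi|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-u|\xi|^2})u^{-3/2}du$ and dominated convergence, we find
\[
I_i(\tau)=\frac1{2\sqrt\pi}\int_0^\infty\big(\mathcal J(0)-\mathcal J(u)\big)u^{-3/2}du,\qquad\text{so that}\qquad\mathrm{Re}\big(e^{-i\pi\kappa/4}I_i(\tau)\big)>0 .
\]
Since $\kappa$ does not depend on $i$, it follows that $\sum_iI_i(\tau)\ne0$ for every $\tau>0$.

On the other hand, apply Plancherel's theorem in \eqref{e:model} and let $A\to\infty$. Fatou's lemma gives
\[
\E\Big[\one_{\mathcal A}\int_0^\infty|1-e^{i\tau}|^{2N}\Big|\sum_iI_i(\tau)\Big|^2d\tau\Big]=0 .
\]
This contradicts the fact that $\mathcal A$ has positive probability. \qed

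\end{document}
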